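\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Neutrino Appearance Constrained by Disappearance and Causality in Matter of Arbitrary Potential and Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact sum rule that relates energy-integrated $\nu_\mu\leftrightarrow\nu_e$ appearance to the product of the $\nu_e$ and $\nu_\mu$ disappearance probabilities at the same baseline. It holds to all orders in the mixing, for any number of sterile neutrinos, any CP phases, and sterile matter potentials of any strength and profile, resonances included. We require that both flavors reside mainly in the lightest mass level, that more than half of each survives on average at low energy, and that neither disappears completely along the way. The sum rule implies
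$\int dE\,P_{\mu e}/(P_{ee}P_{\mu\mu})\le\int dE\,(1-P_{ee})(1-P_{\mu\mu})/(P_{ee}P_{\mu\mu})$.
The quadratic suppression of appearance known in vacuum therefore survives in matter in integrated form. Energy-weighted versions and a bound valid for all other mixing patterns are also given.
\end{abstract}

\maketitle

The MicroBooNE collaboration has excluded at 95\% C.L. the explanation of the LSND excess \cite{LSND} by a single light sterile neutrino, together with most of the region favored by MiniBooNE \cite{MiniBooNE,MicroBooNE}. ICARUS and NOvA have added limits on $\nu_\mu$ disappearance \cite{ICARUS,NOvA}. The excesses remain unexplained, and attention has moved to less minimal models. One would like to know which of the constraints that tie appearance to disappearance remain valid in them.

The first LSND report was combined with the disappearance and solar data by Minakata \cite{Minakata}, in a CP-conserving three-flavor scheme with one state far from the other two in mass. Let $d_e=s_{13}^2$ and $d_\mu=s_{23}^2c_{13}^2$ be the weights of that state in $\nu_e$ and $\nu_\mu$. He found that each lies within about $2.6\times10^{-2}$ of 0 or 1, and that the solar deficit selects the small value of $d_e$. If $d_\mu$ is also small, the appearance amplitude $4d_ed_\mu$ is of second order in the disappearance amplitudes. This quadratic relation was carried over to the $3+1$ scheme \cite{OY,BGG} and, one frequency at a time, to $3+N$ schemes \cite{GZ}. It is the origin of the appearance--disappearance tension.

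These derivations need the matter potential to be small compared with the large splitting $\Delta m^2/2E$. Models in which sterile neutrinos feel a strong new potential give up this assumption \cite{KSC,KW,ALN,CP}. Their mixing depends on energy and position and can become resonant. Such models and their dispersive relatives have been tested one at a time \cite{KSC,KW,Barenboim,SV}. To our knowledge, the only relation between appearance and disappearance known for arbitrary potentials and profiles is the linear one that expresses conservation of probability \cite{GL},
\begin{equation}
P_{\mu e}\le \min(D_e,D_\mu),\qquad D_\alpha\equiv1-P_{\alpha\alpha}.
\label{linear}
\end{equation}

In this paper we obtain a quadratic relation for this whole class of models. The result is the sum rule (\ref{sumrule}) and its weighted form (\ref{weighted}). The method combines unitarity with analyticity in the neutrino energy. Integral constraints of this origin go back to Bode and Fano in network theory \cite{Bode,Fano}, and the role of the zeros of a causal amplitude was explained by Toll \cite{Toll}. We have not found the present relations in the literature.

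We first record the experimental information that motivates our assumptions.

\noindent (1) The appearance experiments:

LSND reports an averaged $\bar\nu_\mu\to\bar\nu_e$ probability of $(2.64\pm0.67\pm0.45)\times10^{-3}$ at $L\simeq30$ m, with energies between about 20 and 53 MeV \cite{LSND}. Interpreted as $\nu_\mu\to\nu_e$ conversion, the MiniBooNE excess corresponds to a probability of $1.4$--$1.8\%$ between 200 and 300 MeV \cite{MiniBooNE,ALN}.

\noindent (2) The disappearance experiments:

The reactor input of Ref.~\cite{Minakata} is an averaged deficit of at most $2\delta=5\%$. Our sum rule will need much less, namely an averaged deficit below one half at low energy and the absence of total disappearance.

\noindent (3) The solar and atmospheric neutrinos:

These identify the mass level in which each flavor resides. Fits with standard matter effects give $d_e<0.017$ \cite{Goldhagen} and $d_\mu<0.041$ \cite{SK} at 90\% C.L. for an eV-scale state. We take as input only the qualitative statement $d_e,d_\mu<\frac12$, which concerns the mixing in vacuum.

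We now set up the formalism. For any finite number $n$ of active and sterile flavors the evolution equation is
\begin{equation}
i\frac{d\nu}{dr}=\left[xM+V(r)\right]\nu,\qquad x\equiv\frac1{2E},\qquad 0\le r\le L .
\label{evol}
\end{equation}
Here $M$ is the mass-squared matrix with its lowest eigenvalue subtracted. We call its distinct eigenvalues $0=\lambda_0<\lambda_1<\cdots$ the levels, and denote their projectors by $\Pi_k$. We define
\begin{equation}
w_{\alpha k}=\langle\nu_\alpha|\Pi_k|\nu_\alpha\rangle,\qquad d_\alpha=1-w_{\alpha0}.
\end{equation}
The potential $V(r)$ is Hermitian, independent of energy, and continuously differentiable apart from finitely many jumps. We assume that it does not itself change the electron or muon flavor,
\begin{equation}
V(r)|\nu_\alpha\rangle=v_\alpha(r)|\nu_\alpha\rangle,\qquad \alpha=e,\mu .
\label{diag}
\end{equation}
This admits the standard potentials and any potential matrix among the sterile states, of either sign and any size.

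As usual at short baselines, we set the three light masses equal, so that they form a single level. Up to a common phase, this changes the amplitudes by at most $\Delta m^2_{\rm atm}L/4|E|$. At LSND this is $2.4\times10^{-3}$, against a signal amplitude of $5\times10^{-2}$. No further approximation is made in the derivations.

Let $S(r_2,r_1)$ be the propagator of (\ref{evol}). We write $S(\ell)=S(\ell,0)$ and $P_{\alpha\beta}=|S_{\beta\alpha}|^2$, with $\ell=L$ unless indicated. Antineutrinos evolve with $xM^*-V^*$, and complex conjugation turns their equation into (\ref{evol}) with $x\to-x$. Negative $E$ therefore describes antineutrinos of energy $|E|$. All energy integrals below run from $-\infty$ to $\infty$.

Three properties of $S$ will be used. First, its Dyson series shows that it is entire in $x$ and jointly continuous in $x$ and $\ell$. Second,
\begin{equation}
\frac{d}{dr}\|\nu\|^2=2\,(\im x)\,\langle\nu|M|\nu\rangle ,
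\end{equation}
so that $\|S(r_2,r_1)\|\le1$ for $r_2\ge r_1$ and $\im x\le0$, that is, in the upper half of the $E$ plane. This is the form that causality takes here. Third, expanding in $x$ and using (\ref{diag}) gives
\begin{equation}
S_{e\mu},\ S_{\mu e}=O(x),\qquad
S_{\alpha\alpha}=e^{-i\phi_\alpha}\left[1-ixLM_{\alpha\alpha}+O(x^2)\right],
\label{high}
\end{equation}
where $\phi_\alpha=\int_0^L v_\alpha\,dr$.

We next examine low energies, where the levels decouple whatever the potential. We use the integration by parts familiar from the adiabatic theorem \cite{Kato}; see Ref.~\cite{FMN} for the decoupling of sterile states in matter. Define
\begin{equation}
V_d=\sum_k\Pi_kV\Pi_k,\qquad Y=\sum_{j\ne k}\frac{\Pi_jV\Pi_k}{\lambda_j-\lambda_k},
\end{equation}
so that $[M,Y]=V-V_d$. Let $S^0(r)$ be the evolution generated by $xM+V_d$. It also has norm at most one for $\im x\le0$. Differentiation gives
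\begin{equation}
\frac{d}{dr}\left[S(\ell,r)\Big(1-\frac Yx\Big)S^0(r)\right]
=-\frac1x\,S(\ell,r)\left[i(VY-YV_d)+Y'\right]S^0(r).
\end{equation}
We integrate from $0$ to $\ell$, counting the jumps of $Y$ in $Y'$. The result is $\|S(\ell)-S^0(\ell)\|\le C/|x|$, with one constant $C$ for all $\ell\le L$ and all $\im x\le0$. Since $V_d$ commutes with $M$, the evolution $S^0$ acts within each level as an $x$-independent unitary matrix times the vacuum phase. Hence
\begin{equation}
\Big|S_{\alpha\alpha}(\ell)-\sum_k c_k(\ell)\,e^{-ix\lambda_k\ell}\Big|\le\frac C{|x|},
\qquad |c_k(\ell)|\le w_{\alpha k}.
\label{low}
\end{equation}
For $\ell>0$ the low-energy average of the survival probability is then
\begin{equation}
\overline P_{\alpha\alpha}(\ell)\equiv\lim_{X\to\infty}\frac1X\int_0^X P_{\alpha\alpha}(\ell)\,dx
=\sum_k|c_k(\ell)|^2\le\sum_k w_{\alpha k}^2 .
\label{average}
\end{equation}

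This reproduces the alternatives of Ref.~\cite{Minakata} for any $n$ and any $V$. Let $w$ be the largest of the $w_{\alpha k}$, and suppose that $\overline P_{\alpha\alpha}\ge1-2\delta$. Then $w\ge1-2\delta$ and $w^2+(1-w)^2\ge1-2\delta$. For $2\delta=5\%$ we get $1-w\le2.6\times10^{-2}$. Each flavor thus has one dominant level, and item (3) tells us that it is the light one.

The analysis must now be extended to energies at which the levels no longer decouple. For $\alpha=e$ and $\alpha=\mu$ we assume that
\begin{quote}
(i) $d_\alpha<\frac12$;\\
(ii) $\overline P_{\alpha\alpha}(\ell)>\frac12$ for $0<\ell\le L$;\\
(iii) $P_{\alpha\alpha}(\ell)\ne0$ for all real $E\ne0$ and all $\ell\le L$.
\end{quote}
Only (iii) restricts the resonances, and it allows conversion of any depth short of 100\%. We claim that \emph{under (i)--(iii) the modulus of $S_{\alpha\alpha}(L)$ is bounded below by a positive constant throughout the half plane $\im x\le0$.}

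To see this, note that (\ref{average}), (i) and (ii) give $|c_0(\ell)|^2>\frac12-d_\alpha^2>\frac14$. For $\ell=0$ we have $c_0=1-d_\alpha>\frac12$ directly. Equation (\ref{low}) then yields
\begin{equation}
|S_{\alpha\alpha}(\ell)|\ge\tfrac12-d_\alpha-\frac C{|x|},\qquad \im x\le0 .
\end{equation}
We can therefore choose $X$, independent of $\ell$, such that $|S_{\alpha\alpha}(\ell)|\ge\frac12(\frac12-d_\alpha)$ for $|x|\ge X$.

It remains to treat the half disk $|x|\le X$, $\im x\le0$. The amplitude does not vanish on its arc. It does not vanish on its diameter either, by (iii) and because $|S_{\alpha\alpha}|=1$ at $x=0$. By the argument principle, the number of zeros inside is an integer that depends continuously on $\ell$. At $\ell=0$ we have $S_{\alpha\alpha}\equiv1$, so this integer is zero for every $\ell\le L$. The half disk is compact, and the claim follows.

We can now state the main result. Let $B$ be the $e$--$\mu$ block of $S$, and put
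\begin{equation}
B=\begin{pmatrix}S_{ee}&S_{e\mu}\\ S_{\mu e}&S_{\mu\mu}\end{pmatrix},
\qquad \Lambda=\det(1-B^\dagger B).
\end{equation}
For real $E$, unitarity gives $1-B^\dagger B=G^\dagger G$, where $G$ is the $(n-2)\times2$ block of amplitudes from $\nu_e$ and $\nu_\mu$ to the other flavors. Hence $\Lambda\ge0$. \emph{Under (i)--(iii),}
\begin{equation}
\int dE\,\frac{P_{\mu e}+P_{e\mu}-P_{\mu e}P_{e\mu}+\Lambda}{P_{ee}P_{\mu\mu}}
=\int dE\,\frac{D_eD_\mu}{P_{ee}P_{\mu\mu}} ,
\label{sumrule}
\end{equation}
\emph{and in particular}
\begin{equation}
\int dE\,\frac{P_{\mu e}}{P_{ee}P_{\mu\mu}}\le\int dE\,\frac{D_eD_\mu}{P_{ee}P_{\mu\mu}} .
\label{oneway}
\end{equation}

For the proof we introduce the rephasing-invariant ratio
\begin{equation}
\xi=\frac{S_{e\mu}S_{\mu e}}{S_{ee}S_{\mu\mu}} .
\end{equation}
We have $\Lambda=1-\mathrm{tr}\,B^\dagger B+|\det B|^2$. Also $|\det B|^2=P_{ee}P_{\mu\mu}|1-\xi|^2$ and $P_{ee}P_{\mu\mu}|\xi|^2=P_{\mu e}P_{e\mu}$. Collecting terms gives, at each real energy,
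\begin{equation}
\frac{P_{\mu e}+P_{e\mu}-P_{\mu e}P_{e\mu}+\Lambda}{P_{ee}P_{\mu\mu}}+2\,\re\xi
=\frac{D_eD_\mu}{P_{ee}P_{\mu\mu}} .
\label{pointwise}
\end{equation}
The only term that depends on phases explicitly is $\re\xi$, and causality removes it. By the claim just proved, $\xi$ is analytic and bounded in the upper half $E$ plane. It is continuous up to the real axis except at $E=0$, and by (\ref{high}) it falls as $E^{-2}$. We close the contour with a large semicircle and indent it at $E=0$. Neither arc contributes in the limit, so
\begin{equation}
\int dE\,h(E)\,\xi(E)=0
\label{cauchy}
\end{equation}
for every $h$ that is bounded and analytic in the upper half plane and continuous up to the real axis. Every term of (\ref{pointwise}) is bounded and at most of order $E^{-2}$, hence integrable. Taking $h=1$ proves (\ref{sumrule}). Dropping the nonnegative terms $\Lambda$ and $P_{e\mu}(1-P_{\mu e})$ gives (\ref{oneway}).

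If only $\Lambda$ is dropped, (\ref{sumrule}) becomes an inequality among the four probabilities. This inequality cannot be improved, because $\Lambda$ vanishes identically in two cases. One is the three-flavor scheme, where $G$ has a single row. The other is a single heavy state with $v_e=v_\mu$ and any sterile potential. There $M$ has rank one and annihilates some combination of $\nu_e$ and $\nu_\mu$. That combination is also an eigenvector of $V(r)$, so it acquires only a phase, and $B$ has a singular value equal to one.

As a check, take one heavy state in vacuum with small mixing, and let $s=\sin(\lambda_1L/4E)$. Then $P_{\mu e}=P_{e\mu}=4d_ed_\mu s^2$ and $D_\alpha\simeq4d_\alpha s^2$. At leading order (\ref{sumrule}) reduces to $\int s^2dE=2\int s^4dE$, which is correct.

Condition (i) cannot be omitted. For pure $\nu_e$--$\nu_\mu$ mixing with a small angle, $P_{\mu e}=P_{e\mu}=D_e=D_\mu\equiv D$, and $2D-D^2$ exceeds $D^2$ wherever $D\neq0$. This is the solution $s_{23}^2\simeq1$ of Ref.~\cite{Minakata}, in which the two flavors reside in different levels.

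The ordering of the masses can, however, be reversed. If both flavors reside mainly in the heaviest level, we replace $M$ by $\lambda_{\max}-M$ and $x$ by $-x$, which changes $S$ only by a phase. Equations (\ref{sumrule}) and (\ref{oneway}) thus hold for both types of hierarchy considered in Ref.~\cite{Minakata}.

An experiment covers a limited range of energies, so we turn to weighted integrals. Let $h$ be as in (\ref{cauchy}). Let $u(E)>0$ be a bounded continuous weight for which $|h|^2/u$ is bounded. \emph{Under (i)--(iii),}
\begin{equation}
\int dE\left(2\,\re h-\frac{|h|^2}{u}\right)\frac{P_{\mu e}}{P_{ee}P_{\mu\mu}}
\le\int dE\;u\,\frac{D_eD_\mu}{P_{ee}P_{\mu\mu}} .
\label{weighted}
\end{equation}
The device of approximating a weight by an analytic function is due to Helson and Szeg\H{o} \cite{HS}, and in its two-weight form to Cotlar and Sadosky \cite{CS}.

To prove (\ref{weighted}), put $p^2=P_{\mu e}$, $q^2=P_{e\mu}$, $\rho^2=P_{ee}P_{\mu\mu}$ and $c=|1-h/u|$, with $p,q,\rho\ge0$. Since $|\xi|=pq/\rho$, Eq.~(\ref{cauchy}) gives
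\begin{equation}
\re\!\int dE\,u\,\xi=\re\!\int dE\,(u-h)\,\xi\ge-\int dE\,u\,\frac{c\,pq}{\rho}.
\end{equation}
We multiply (\ref{pointwise}) by $u$, integrate, and drop $\Lambda$:
\begin{equation}
\int dE\,\frac{u}{\rho^2}\left[p^2+(1-p^2)q^2-2c\rho\,pq\right]\le\int dE\,u\,\frac{D_eD_\mu}{\rho^2}.
\end{equation}
The normalization of the electron row of $S$ gives $0<\rho^2\le P_{ee}\le1-p^2$. Completing the square in $q$, we find
\begin{equation}
(1-p^2)q^2-2c\rho\,pq\ge-\frac{c^2\rho^2p^2}{1-p^2}\ge-c^2p^2 .
\end{equation}
Finally $u(1-c^2)=2\,\re h-|h|^2/u$, which proves (\ref{weighted}).

Two choices are useful for a window of center $E_0$ and width $\Gamma$. Put $y=(E-E_0)/\Gamma$. For $0\le\beta<1$ take $h=(1-iy)^{-\beta}$ and $u=|h|/\cos(\pi\beta/2)$. Then $\re h\ge|h|\cos(\pi\beta/2)$, and
\begin{equation}
\cos^2\frac{\pi\beta}{2}\int\frac{dE}{(1+y^2)^{\beta/2}}\,\frac{P_{\mu e}}{P_{ee}P_{\mu\mu}}
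\le\int\frac{dE}{(1+y^2)^{\beta/2}}\,\frac{D_eD_\mu}{P_{ee}P_{\mu\mu}} .
\end{equation}
Taking instead $h=(1-iy)^{-2}$ and $u=(1+y^2)^{-1}$ gives
\begin{equation}
\int dE\,\frac{1-3y^2}{(1+y^2)^2}\,\frac{P_{\mu e}}{P_{ee}P_{\mu\mu}}
\le\int\frac{dE}{1+y^2}\,\frac{D_eD_\mu}{P_{ee}P_{\mu\mu}} .
\label{bump}
\end{equation}
The left side of (\ref{bump}) compares appearance at the center of the window with appearance in its wings. A bump in $P_{\mu e}$, which is what resonant models are built to produce, must be accompanied by disappearance of both flavors at nearby energies.

Now let us consider the patterns that violate (i)--(iii). They include total resonant conversion, and flavors that reside in different levels. The analytic method then gives a bound involving the masses. \emph{For any $M$, and any $V$ obeying (\ref{diag}),}
\begin{equation}
\int dE\,(P_{\mu e}+P_{e\mu})\le2\sqrt{K_eK_\mu},\qquad
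K_\alpha=\pi LM_{\alpha\alpha}-\int dE\,D_\alpha .
\label{mass}
\end{equation}

To show this, let $T=1-\mathrm{diag}(e^{i\phi_e},e^{i\phi_\mu})\,B$ and $R=(T+T^\dagger)/2$. For real $E$ we have $R\ge0$, because $\|B\|\le1$. The entries of $T$ are bounded and analytic in the upper half plane and fall as $E^{-1}$. The product of any two of them therefore integrates to zero, which gives
\begin{equation}
\int dE\,(P_{\mu e}+P_{e\mu})=4\int dE\,|R_{e\mu}|^2,\qquad
\int dE\,|T_{\alpha\alpha}|^2=2\int dE\,R_{\alpha\alpha}^2 .
\label{planch}
\end{equation}
By (\ref{high}), $T_{\alpha\alpha}=iLM_{\alpha\alpha}/2E+O(E^{-2})$. The large semicircle then gives $\int dE\,R_{\alpha\alpha}=\pi LM_{\alpha\alpha}/2$, a sum rule of the Bode type. Since $|T_{\alpha\alpha}|^2=2R_{\alpha\alpha}-D_\alpha$, we obtain $\int dE\,|T_{\alpha\alpha}|^2=K_\alpha$. Inserting $|R_{e\mu}|^2\le R_{ee}R_{\mu\mu}$ in (\ref{planch}) and applying the Cauchy--Schwarz inequality proves (\ref{mass}).

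For one heavy state in vacuum, $K_\alpha=\pi L\lambda_1d_\alpha^2$ and $\int dE\,P_{\mu e}=\pi L\lambda_1d_ed_\mu$. Thus (\ref{mass}) is an equality on all four branches found in Ref.~\cite{Minakata}.

We illustrate the size of the constraint (\ref{oneway}) with central values and a fixed baseline. For LSND we weight the antineutrino spectrum from muon decay with a cross section proportional to $E^2$. The weight is then proportional to $z^4(3-2z)$, with $z=|E|/52.8$ MeV. Normalized on the LSND window, it is at most about $(14\ \mathrm{MeV})^{-1}$. The signal therefore requires
\begin{equation}
\int dE\,\frac{D_eD_\mu}{P_{ee}P_{\mu\mu}}\ge\int dE\,P_{\mu e}\gtrsim0.037\ \mathrm{MeV}
\qquad(L\simeq30\ \mathrm{m}).
\end{equation}
For the MiniBooNE interval quoted in item (1), the corresponding number is 1.4 MeV.

Suppose a model concentrates the disappearance integral in the window of the excess, in order to escape limits at other energies. Then at least one of the ratios $D_\alpha/P_{\alpha\alpha}$ must reach about $3\%$ in the LSND window, or $12\%$ in the MiniBooNE window. When $P_{e\mu}=P_{\mu e}$, Eq.~(\ref{sumrule}) raises these numbers by a factor of about $\sqrt2$. The linear bound (\ref{linear}) requires only $0.26\%$ and $1.4\%$.

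To summarize, the mixing pattern selected by the reactor, solar and atmospheric data constrains appearance even at energies where a new potential dominates the mass splittings. Unless a flavor disappears completely somewhere along the path, that pattern keeps the survival amplitudes free of zeros in the upper half energy plane. Appearance is then bounded by the product of the two disappearance probabilities. A resonance can move the signal in energy, and between neutrinos and antineutrinos, but it cannot make the integrated signal linear in the disappearance.

We close with two remarks.

\noindent (1) Equation (\ref{evol}) was needed only to establish the analytic properties of $B$. The relations (\ref{sumrule}) and (\ref{weighted}) hold for any dynamics in which $B$ is analytic and contractive in the upper half plane, $1/S_{ee}$ and $1/S_{\mu\mu}$ are bounded there, and the transition amplitudes and $D_\alpha$ fall at least as $E^{-1}$. In this wider class the coefficient in (\ref{oneway}) is also optimal. Let the masses depend on position, so that a sterile state mixes weakly with $\nu_\mu$ alone in the first half of the path and with $\nu_e$ alone in the second. Then $P_{e\mu}=0$ and $P_{\mu e}=D_eD_\mu$ at every energy. Integrated over energy, no coherent or resonant mechanism in the class does better than this two-step process.

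\noindent (2) Our results do not by themselves exclude LSND or MiniBooNE, and they do not replace the fitted limits on the vacuum $3+1$ model. They involve disappearance at the baseline of the appearance experiment, integrated over energy, so a test needs all three channels at that baseline. If a flavor converts totally, or if there are levels both above and below the dominant one, we have proved only (\ref{mass}).

\begin{thebibliography}{99}
\bibitem{LSND} A. Aguilar \emph{et al.} (LSND), Phys. Rev. D \textbf{64}, 112007 (2001).
\bibitem{MiniBooNE} A. A. Aguilar-Arevalo \emph{et al.} (MiniBooNE), Phys. Rev. D \textbf{103}, 052002 (2021).
\bibitem{MicroBooNE} MicroBooNE Collaboration, Nature \textbf{648}, 64 (2025).
\bibitem{ICARUS} ICARUS Collaboration, arXiv:2603.22557.
\bibitem{NOvA} NOvA Collaboration, arXiv:2609.08900.
\bibitem{Minakata} H. Minakata, arXiv:hep-ph/9504222.
\bibitem{OY} N. Okada and O. Yasuda, Int. J. Mod. Phys. A \textbf{12}, 3669 (1997).
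\bibitem{BGG} S. M. Bilenky, C. Giunti, and W. Grimus, Eur. Phys. J. C \textbf{1}, 247 (1998).
\bibitem{GZ} C. Giunti and E. M. Zavanin, arXiv:1508.03172.
\bibitem{KSC} G. Karagiorgi, M. H. Shaevitz, and J. M. Conrad, arXiv:1202.1024.
\bibitem{KW} J. Kopp and J. Welter, arXiv:1408.0289.
\bibitem{ALN} D. S. M. Alves, W. C. Louis, and P. G. deNiverville, arXiv:2201.00876.
\bibitem{CP} S. S. Chatterjee and A. Palazzo, arXiv:2605.15146.
\bibitem{Barenboim} G. Barenboim, P. Mart\'{\i}nez-Mirav\'e, C. A. Ternes, and M. T\'ortola, arXiv:1911.02329.
\bibitem{SV} A. Yu. Smirnov and V. B. Valera, arXiv:2106.13829.
\bibitem{GL} C. Giunti and M. Laveder, arXiv:1010.1395.
\bibitem{Bode} H. W. Bode, \emph{Network Analysis and Feedback Amplifier Design} (Van Nostrand, New York, 1945).
\bibitem{Fano} R. M. Fano, J. Franklin Inst. \textbf{249}, 57 (1950).
\bibitem{Toll} J. S. Toll, Phys. Rev. \textbf{104}, 1760 (1956).
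\bibitem{Goldhagen} K. Goldhagen, M. Maltoni, S. E. Reichard, and T. Schwetz, arXiv:2109.14898.
\bibitem{SK} K. Abe \emph{et al.} (Super-Kamiokande), arXiv:1410.2008.
\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).
\bibitem{FMN} C. S. Fong, H. Minakata, and H. Nunokawa, arXiv:1712.02798.
\bibitem{HS} H. Helson and G. Szeg\H{o}, Ann. Mat. Pura Appl. \textbf{51}, 107 (1960).
\bibitem{CS} M. Cotlar and C. Sadosky, Proc. Symp. Pure Math. \textbf{35}, Part 1, 383 (1979).
\end{thebibliography}

\end{document}
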